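\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}[section]
\newcommand{\ex}{\mathrm{ex}}

\title{Counting triangles without generalized theta graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{generalized Tur\'an number} $\ex(n,K_3,H)$ is the largest number of triangles in an $n$-vertex graph with no copy of $H$. Gao, Wu and Xue determined for which generalized theta graphs $H$ this function is subquadratic, nearly quadratic or quadratic. We give a short proof of their theorem. Once a maximal matching is fixed in every neighbourhood, the two difficult upper bounds come from a single double count. The proof also improves the subquadratic bound from $O(n^{2-1/|H|^4})$ to $O(n^{3/2})$, which is best possible for the class. In addition, we derive their formula for $\ex(n,K_r,kF)$, where $F$ is an edge-critical generalized theta graph, without using a stability theorem.
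\end{abstract}

\section{Introduction}

A graph is \textit{$F$-free} if it has no subgraph isomorphic to $F$, and the \textit{Tur\'an number} $\ex(n,F)$ is the largest number of edges that such a graph on $n$ vertices can have. The subject began with Mantel's theorem, $\ex(n,K_3)=\lfloor n^2/4\rfloor$, and with Tur\'an's extension of it to all cliques \cite{Turan}.

Counting copies of a graph $T$ in place of edges gives the \textit{generalized Tur\'an number} $\ex(n,T,F)$, studied in general by Alon and Shikhelman \cite{AS} and surveyed in \cite{GP}. Already for $T=K_3$ it shows different kinds of behaviour. Forbidding $C_{2\ell}$ or $C_{2\ell+1}$ leaves $O(n^{1+1/\ell})$ triangles \cite{AS,FO}. For the \textit{book} $B_s$, formed by $s\ge2$ triangles on one edge, the work of Ruzsa and Szemer\'edi \cite{RS} leads instead to
\[
n^{2-o(1)}\le \ex(n,K_3,B_s)=o(n^2);
\]
see \cite{AS}. Cycles and books both belong to the following family.

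\begin{definition}
Let $q\ge2$, and let $p_1,\dots,p_q$ be positive integers, at most one of which is $1$. The \textit{generalized theta graph} $\Theta(p_1,\dots,p_q)$ is the union of $q$ internally disjoint paths, with $p_1,\dots,p_q$ edges, between two vertices called its \textit{roots}.
\end{definition}

Gao, Wu and Xue \cite{GWX} classified the whole family. The purpose of this paper is to give a simpler proof of their result, which we state with an improved first part.

\begin{theorem}\label{thm:theta}
Let $H$ be a generalized theta graph.
\begin{enumerate}
\item[\rm 1.] If $H$ has at most one triangle, then $\ex(n,K_3,H)\le 7|H|^2n^{3/2}$.
\item[\rm 2.] If $H$ has two or more triangles and $\Theta(1,2,2,3)\not\subseteq H$, then $n^{2-o(1)}\le\ex(n,K_3,H)=o(n^2)$.
\item[\rm 3.] If $\Theta(1,2,2,3)\subseteq H$, then $\ex(n,K_3,H)=\Theta(n^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
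In part 1, the bound proved in \cite{GWX} is $O(n^{2-\alpha})$ with $\alpha=|H|^{-4}$. No exponent below $3/2$ works for all these graphs, since $\ex(n,K_3,C_4)$ has order $n^{3/2}$ (see \cite{AS}).
\end{remark}

The proof in \cite{GWX} starts from two lemmas that assign triangles to edges by minimizing a potential. It continues with random partitions, the K\H{o}v\'ari--S\'os--Tur\'an theorem, a Ramsey-type lemma for coloured complete bipartite graphs and five embedding subcases, and part 2 needs a separate count of large stars. We replace these steps by two short lemmas and one double count. We fix a maximal matching $M_x$ in the neighbourhood of each vertex $x$, and show that the total size of these matchings controls the number of triangles. If $M_x$ and $M_y$ share many vertices, then $x$ and $y$ are joined by many paths of length $2$ and of length $3$, from which longer paths of either parity can be assembled. Summing over vertices then gives part 1, and summing in the same way over the edges of the matchings gives part 2.

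The outside results we use are Tur\'an's theorem, the triangle removal lemma and the Ruzsa--Szemer\'edi construction. The last two also enter \cite{GWX}, through the bounds for books, which are a special case of part 2. Several of our steps have precedents. The double count is the counting form of dependent random choice, as in F\"uredi \cite{Furedi} and Alon, Krivelevich and Sudakov \cite{AKS}. The estimate that ends Lemma~\ref{lem:match}, for triangles with two edges in a given subgraph, appears in work of Hei and Hou \cite{HH} on suspensions of paths. Zhou and Yuan \cite{ZY} combine a second moment bound over edges with the removal lemma when a subdivision of $K_4$ is forbidden. The lower bound constructions are those used in \cite{GWX}.

Write $kF$ for $k$ vertex-disjoint copies of $F$. Gerbner, Methuku and Vizer \cite{GMV} studied the order of $\ex(n,K_r,kF)$, and exact results for triangles and odd cycles followed in \cite{ZCGZ,HYZ}. Call $F$ \textit{edge-critical} if $\chi(F-e)<\chi(F)$ for some edge $e$. We also shorten the proof of the second theorem of Gao, Wu and Xue, by removing its use of stability.

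\begin{theorem}[Gao, Wu and Xue \cite{GWX}]\label{thm:disjoint}
Fix $k\ge2$ and an edge-critical generalized theta graph $F$.
\begin{enumerate}
\item[\rm 1.] If $3\le r\le k+1$ and $n$ is large enough, then
\[
\ex(n,K_r,kF)=\binom{k-1}{r}+\binom{k-1}{r-1}(n-k+1)+\binom{k-1}{r-2}\left\lfloor\frac{(n-k+1)^2}{4}\right\rfloor.
\]
\item[\rm 2.] If $r\ge k+2$, then $\ex(n,K_r,kF)=o(n^2)$.
\end{enumerate}
\end{theorem}

\section{Notation and some auxiliary results}

\textbf{Notation.} Graphs are finite and simple. We write $|G|$, $e(G)$ and $t(G)$ for the numbers of vertices, edges and triangles of $G$, and $\mathcal K_r(G)$ for its set of $r$-cliques. A vertex $v$ has neighbourhood $N(v)$ and degree $d(v)$, and lies in $t(v)=e(G[N(v)])$ triangles. The length of a path is its number of edges. A matching is regarded as a graph without isolated vertices. The join of $G_1$ and $G_2$ is $G_1\vee G_2$, and $T_2(n)$ is the balanced complete bipartite graph on $n$ vertices.

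\medskip
We quote three classical results.

\begin{theorem}[Tur\'an \cite{Turan}]\label{thm:turan}
For $h\ge3$, a $K_h$-free graph on $d$ vertices has at most $\left(1-\frac1{h-1}\right)\frac{d^2}{2}$ edges.
\end{theorem}

\begin{theorem}[Triangle removal lemma, Ruzsa and Szemer\'edi \cite{RS}]\label{thm:removal}
For every $\varepsilon>0$ there is $\delta>0$ such that every $n$-vertex graph with at most $\delta n^3$ triangles can be made triangle-free by deleting at most $\varepsilon n^2$ edges.
\end{theorem}

\begin{theorem}[Ruzsa and Szemer\'edi \cite{RS}, using Behrend \cite{Behrend}]\label{thm:RS}
There are $n$-vertex graphs with $n^{2-o(1)}$ triangles in which no edge lies in two triangles.
\end{theorem}

The next fact is folklore.

\begin{lemma}\label{lem:forest}
Let $T$ be a forest on at most $s$ vertices and let $J$ be $T$-free. Then $e(J)\le s|J|$, and $J$ has at most $2^se(J)$ cliques of order at least two.
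\end{lemma}

\begin{proof}
The forest $T$ embeds greedily in any graph of minimum degree at least $s$. So $V(J)$ can be ordered with every vertex having fewer than $s$ later neighbours, which bounds $e(J)$. A clique is determined by the edge on its first two vertices and a set of later neighbours of its first vertex.
\end{proof}

Deleting a root from a generalized theta graph $H$ leaves a tree, an observation also used in \cite{GWX,GMP}. In an $H$-free graph $G$, no neighbourhood contains this tree. Hence
\begin{equation}\label{eq:sparse}
e(G[S])\le |H|\,|S|\qquad\text{for all }x\in V(G)\text{ and }S\subseteq N(x).
\end{equation}

\section{Forbidding one generalized theta graph}

This section contains the proof of Theorem~\ref{thm:theta}. Throughout, $H=\Theta(p_1,\dots,p_q)$, $h=|H|$, and $G$ is an $H$-free graph on $n$ vertices. For every vertex $x$, fix a maximal matching $M_x$ in $G[N(x)]$. We begin with two lemmas about these matchings.

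\begin{lemma}\label{lem:match}
$t(G)\le 4h\sum_x e(M_x)$.
\end{lemma}

\begin{proof}
Let $G'$ be the spanning subgraph of $G$ obtained by joining each $x$ to all vertices of $M_x$, so that $e(G')\le2\sum_xe(M_x)$. Consider a triangle $xyz$ of $G$. By maximality, $M_x$ covers $y$ or $z$, so $xy$ or $xz$ lies in $G'$. The same holds at $y$ and at $z$. One edge cannot cover three vertices, so two edges of the triangle lie in $G'$. Counting each triangle at the common vertex of two such edges and using \eqref{eq:sparse}, we get
\[
t(G)\le\sum_x e\big(G[N_{G'}(x)]\big)\le 2h\,e(G')\le 4h\sum_xe(M_x).\qedhere
\]
\end{proof}

Call two vertices $x,y$ \textit{linked} if $x\ne y$ and $|V(M_x)\cap V(M_y)|>2h$.

\begin{lemma}\label{lem:embed}
Let $Q$ be a set of $h$ pairwise linked vertices.
\begin{enumerate}
\item[\rm (1)] If $H$ has at most one triangle, then the matchings $M_x$, $x\in Q$, have no common vertex.
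\item[\rm (2)] If no $p_i$ equals $3$, then the matchings $M_x$, $x\in Q$, have no common edge.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show how to connect two vertices of $Q$.

\begin{claim}\label{cl:path}
Let $x,y\in Q$ be distinct and let $\ell\ge2$. If $x,y\in W\subseteq V(G)$ and $|W|+\ell-1\le h$, then $G$ has an $(x,y)$-path of length $\ell$ with no internal vertex in $W$.
\end{claim}

\begin{proof}
Among the vertices of $V(M_x)\cap V(M_y)$, at most $h$ lie in $W$ and at most $h$ have their $M_x$-partner in $W$. Choose a vertex $u$ of neither kind, and let $v$ be its $M_x$-partner. The paths $xuy$ and $xvuy$ settle $\ell=2$ and $\ell=3$. For $\ell\ge4$, choose $z\in Q\setminus W$. The case $\ell=2$ gives a path $xwz$ with $w\notin W$. Continue it by a $(z,y)$-path of length $\ell-2$, obtained by induction with the set $W\cup\{w,z\}$.
\end{proof}

If (1) or (2) fails, we embed $H$ by choosing the roots and then adding the paths in increasing order of length. In each use of the claim, $W$ is the set of vertices chosen so far. Since only $h$ vertices are chosen in total, the size condition of the claim always holds, and $Q$ has an unused vertex whenever one is needed.

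(1) Suppose that $u\in V(M_x)$ for all $x\in Q$. If every $p_i$ is at least $2$, take any two vertices of $Q$ as roots and obtain all the paths from the claim. Otherwise one $p_i$ equals $1$ and at most one equals $2$. Take $u$ and any $y\in Q$ as roots. For length $1$ use $uy$, and for length $2$ use $uvy$, where $v$ is the $M_y$-partner of $u$. For length $p\ge3$, go from $u$ to an unused $x\in Q$, and then to $y$ by a path of length $p-1$ from the claim.

(2) Suppose that $uv\in E(M_x)$ for all $x\in Q$, and take $u,v$ as roots. For length $1$ use $uv$, and for length $2$ use $uxv$ with $x\in Q$ unused. For length $p\ge4$, choose distinct unused $x,y\in Q$, and add the edges $ux$ and $yv$ to an $(x,y)$-path of length $p-2$ from the claim.

Either way $H\subseteq G$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:theta}}]
We start with the count common to parts 1 and 2. Put
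\[
A=V(G)\quad\text{in part 1},\qquad\qquad A=\bigcup_xE(M_x)\quad\text{in part 2}.
\]
For $a\in A$, let $D(a)$ be the set of vertices $x$ such that $M_x$ contains $a$. In part 2 the lengths $p_i$ include $1,2,2$, and therefore do not include $3$. So in both parts Lemma~\ref{lem:embed} shows that $D(a)$ has no $h$ pairwise linked vertices. By Theorem~\ref{thm:turan}, at least $|D(a)|^2/h$ ordered pairs $(x,y)\in D(a)\times D(a)$ are not linked, counting those with $x=y$.

An unlinked pair with $x\ne y$ arises from at most $2h$ elements $a$, because $M_x$ and $M_y$ share at most $2h$ vertices and hence at most $h$ edges. A pair $(x,x)$ arises from at most $n$ elements. Thus
\[
\sum_{a\in A}|D(a)|^2\le h\,(2hn^2+n^2)\le3h^2n^2.
\]
Lemma~\ref{lem:match} and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:key}
t(G)\le4h\sum_xe(M_x)\le4h\sum_{a\in A}|D(a)|\le 7h^2n\sqrt{|A|}.
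\end{equation}

\medskip
\noindent\textbf{Case 1.} $H$ has at most one triangle.

\smallskip
Here $|A|=n$, so \eqref{eq:key} is the required bound.

\medskip
\noindent\textbf{Case 2.} $H$ has two or more triangles and $\Theta(1,2,2,3)\not\subseteq H$.

\smallskip
Since $B_2\subseteq H$, Theorem~\ref{thm:RS} gives the lower bound. For the upper bound, by \eqref{eq:key} it suffices to show that $|A|=o(n^2)$. We have $t(G)\le hn^2$ by \eqref{eq:sparse}, so Theorem~\ref{thm:removal} gives a set $Z$ of $o(n^2)$ edges containing an edge of every triangle. Each $a\in E(M_x)$ forms a triangle with $x$, and this triangle has an edge $yz\in Z$. Then $a$ is $yz$ itself, or the edge of $M_y$ covering $z$, or the edge of $M_z$ covering $y$. Hence $|A|\le3|Z|=o(n^2)$.

\medskip
\noindent\textbf{Case 3.} $\Theta(1,2,2,3)\subseteq H$.

\smallskip
Again $t(G)\le hn^2$ by \eqref{eq:sparse}. For the lower bound, take the join of a matching with $\lfloor n/4\rfloor$ edges and an independent set $I$ on the remaining vertices. It has $\Omega(n^2)$ triangles. Only the matching edges lie in two or more triangles, so the roots of a copy of $\Theta(1,2,2,3)$ would be the ends of a matching edge. Both internal vertices of its path of length $3$ would then lie in $I$, which is impossible.
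\end{proof}

\section{Forbidding disjoint copies}

We turn to Theorem~\ref{thm:disjoint}. Let $F$ be an edge-critical generalized theta graph and let $h=|F|$. Then $\chi(F)=3$ and $F-e$ is bipartite for some edge $e$. So $F$ is a subgraph of $K_{h,h}^+$, the graph $K_{h,h}$ with one edge added. Also $\Theta(1,2,2,3)\not\subseteq F$, since $\Theta(1,2,2,3)$ has two edge-disjoint odd cycles. Applying Lemma~\ref{lem:forest} in every neighbourhood, and then Theorem~\ref{thm:theta}, we see that every $F$-free graph $G$ on $n$ vertices satisfies
\begin{equation}\label{eq:cliques}
\sum_{j\ge3}|\mathcal K_j(G)|\le 3\cdot2^h\,t(G)=o(n^2).
\end{equation}

The main step is the following inequality from \cite{GWX}; for odd cycles and $c=1$ it is due to Hou, Yang and Zeng \cite{HYZ}. From \cite{GWX} we keep the exclusion of large books and the bound on the degree sum of a triangle. The stability and symmetrization steps are replaced by the standard deletion of vertices that contribute too little.

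\begin{lemma}\label{lem:weight}
Fix a positive integer $c$. For large $n$, every $F$-free graph $G$ on $n$ vertices satisfies
\[
e(G)+c\,t(G)\le\lfloor n^2/4\rfloor.
\]
\end{lemma}

\begin{proof}
Suppose that there are arbitrarily large counterexamples. In a graph $J$ of order $m$, deleting a vertex with $d(v)+c\,t(v)<\lfloor m/2\rfloor$ increases the excess $e(J)+c\,t(J)-\lfloor |J|^2/4\rfloor$ by at least one. Start from a counterexample of order $n$ and delete such vertices while possible. The final graph, of order $m$ say, has excess greater than $n-m$ and at most $(c+1)m^3$, so $m\to\infty$ with $n$. We may therefore take a counterexample $G$, of arbitrarily large order $n$, in which
\begin{equation}\label{eq:min}
d(v)+c\,t(v)\ge\lfloor n/2\rfloor\qquad\text{for every }v.
\end{equation}
By \eqref{eq:sparse} we have $t(v)\le h\,d(v)$, so every degree is at least $3\gamma n$, where $\gamma=1/(9+9ch)$.

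\begin{claim}
Every edge lies in fewer than $s=\lceil h\gamma^{-h}\rceil$ triangles.
\end{claim}

\begin{proof}
Suppose that $uv$ is an edge and that $S$ is a set of $s$ common neighbours of $u$ and $v$. For each $w\in S$, the set $N(w)\setminus(S\cup\{u,v\})$ has at least $2\gamma n$ elements, so it contains a uniformly random $h$-subset of $V(G)$ with probability at least $\gamma^h$. Hence some $h$-set $R$ lies in this set for at least $h$ vertices $w\in S$. These vertices are completely joined to $R\cup\{u,v\}$, which gives $F\subseteq K_{h,h}^+\subseteq G$.
\end{proof}

By inclusion--exclusion, the degrees in any triangle sum to at most $n+3s$. Let
\[
L=\{v: d(v)<(1/2-\gamma)n\}.
\]
A triangle with two vertices outside $L$ would have degree sum at least $(1+\gamma)n$, so every triangle has at least two vertices in $L$. Together with \eqref{eq:min} and the claim, this gives
\[
(\gamma n-1)/c\le t(v)\le s|L|\qquad\text{for every }v\in L.
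\]
If $L$ is nonempty, then $|L|=\Omega(n)$ and $3t(G)\ge\sum_{v\in L}t(v)=\Omega(n^2)$, contrary to \eqref{eq:cliques}. So $L$ is empty and $G$ is triangle-free. By Theorem~\ref{thm:turan}, $G$ is not a counterexample.
\end{proof}

The remaining reduction follows \cite{GWX}. A general form of it for triangles is given by Wang and Hou \cite{WH}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:disjoint}}]
Let $G$ be a $kF$-free graph on $n$ vertices, and let $W$ be the vertex set of a maximal family of disjoint copies of $F$. Then $|W|\le(k-1)h$ and $G-W$ is $F$-free. Let $T$ be the tree left by deleting a root of $F$, and let $U$ be the set of $u\in W$ such that $G[N(u)\setminus W]$ contains $kh$ disjoint copies of $T$.

Given $u\in U$ and at most $k-1$ copies of $F$ not containing $u$, one of these $kh$ trees avoids all of them. With $u$ it forms a further copy of $F$, which meets $W$ only in $u$. Choosing copies greedily in this way shows that $|U|\le k-1$, and that $G-U$ is $F$-free if $|U|=k-1$.

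By Lemma~\ref{lem:forest}, applied to the forest $khT$, every vertex of $W\setminus U$ lies in $O(n)$ cliques. There are $O(n)$ cliques with at most one vertex outside $W$, and by \eqref{eq:cliques} there are $o(n^2)$ with at least three. Every other $r$-clique consists of $r-2$ vertices of $U$ and an edge of $G-W$. Since $e(G-W)\le n^2/4$ by Lemma~\ref{lem:weight},
\begin{equation}\label{eq:rough}
|\mathcal K_r(G)|\le\binom{|U|}{r-2}\frac{n^2}{4}+o(n^2).
\end{equation}

\medskip
\noindent\textbf{Case 1.} $3\le r\le k+1$.

\smallskip
The graph $K_{k-1}\vee T_2(n-k+1)$ has the stated number of $r$-cliques. It is $kF$-free, because every copy of $F$ meets the $K_{k-1}$.

For the upper bound, if $|U|\le k-2$, then $\binom{|U|}{r-2}<\binom{k-1}{r-2}$ and \eqref{eq:rough} suffices. Otherwise $J=G-U$ is an $F$-free graph on $n-k+1$ vertices. Sort the $r$-cliques by their intersection with $U$, and put $c=3\cdot2^{h+k-1}$. Using \eqref{eq:cliques} and $\binom{k-1}{r-2}\ge1$, we obtain
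\[
|\mathcal K_r(G)|\le\binom{k-1}{r}+\binom{k-1}{r-1}(n-k+1)+\binom{k-1}{r-2}\big(e(J)+c\,t(J)\big).
\]
Lemma~\ref{lem:weight} now gives the stated bound.

\medskip
\noindent\textbf{Case 2.} $r\ge k+2$.

\smallskip
Here $|U|<r-2$, so \eqref{eq:rough} gives $|\mathcal K_r(G)|=o(n^2)$.
\end{proof}

\section{Concluding remarks}

Lemma~\ref{lem:match} uses only that $H$ becomes a forest when one vertex is deleted. For every such $H$, the number of triangles in an $H$-free graph therefore has the same order as $\sum_xe(M_x)$. The upper bounds depend on the particular shape of a generalized theta graph only through Lemma~\ref{lem:embed}. This suggests asking whether the gap between the exponents $3/2$ and $2$ in Theorem~\ref{thm:theta} persists in the larger class.

\begin{problem}
Suppose that $H-v$ is a forest for some vertex $v$. Must $\ex(n,K_3,H)$ be either $O(n^{3/2})$ or at least $n^{2-o(1)}$?
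\end{problem}

\end{document}
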